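\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sym}{sym}
\newcommand{\mc}{\mathcal}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FS}{\mathcal{O}}
\newcommand{\perm}{\mathfrak{S}}
\newcommand{\tens}{\otimes}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pps}[theorem]{Proposition}
\newtheorem{crl}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notat}[theorem]{Notation}
\newtheorem*{conventions}{Conventions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A note on the big diagonal of the third and \\ fourth symmetric powers of a smooth variety}
\author{Claude}
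\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth complex variety of any dimension and let $\mc{I}_{\Delta_n}$ be the ideal of the big diagonal of $X^n$. For $n=3,4$, Scala resolved the sheaf of invariants $(\mc{I}_{\Delta_n})^{\perm_n}$ by sheaves of functions and differentials, using an equivariant spectral sequence of multitors. We give a short elementary proof of these resolutions. For $n=3$ it consists of three identities. For $n=4$, a linear change of coordinates reduces the statement to the fact that the solutions of a Cauchy functional equation on exponents of monomials are affine.
\end{abstract}

\section*{Introduction}
Let $X$ be a smooth complex variety and let $\Delta_n \subseteq X^n$ be the big diagonal, that is, the union of the loci $x_i=x_j$. The invariants $(\mc{I}_{\Delta_n})^{\perm_n}$ of its ideal form an ideal sheaf on the symmetric variety $S^nX$. This note is about the resolutions of this sheaf found by Scala \cite{Scala} for $n=3$ and $n=4$.

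Their interest comes from Hilbert schemes of points. When $X$ is a surface, $(\mc{I}_{\Delta_n})^{\perm_n}$ is the derived direct image of $(\det \FS_X^{[n]})^{\tens 2}$ under the Hilbert--Chow morphism \cite[Section 1]{Scala}, so a resolution gives access to the cohomology of this line bundle and of its natural twists. Write $w_k \colon X\times S^{n-k}X \to S^nX$ for the finite morphism $(x,y)\mapsto kx+y$. The result is the following \cite[Theorems 3.14 and 3.19]{Scala}.

\vspace{0.3cm}
\noindent
{\bf Theorems \ref{thm: three} and \ref{thm: four}.} {\it For every smooth variety $X$ there are natural exact sequences on $S^3X$ and on $S^4X$}
\begin{gather*}
0 \to (\mc{I}_{\Delta_3})^{\perm_3} \to \FS_{S^3X} \xrightarrow{r} w_{2*}\FS_{X\times X} \xrightarrow{D} w_{3*}\Omega^1_X \to 0 \;,\\
0 \to (\mc{I}_{\Delta_4})^{\perm_4} \to \FS_{S^4X} \xrightarrow{r} w_{2*}(\FS_X\boxtimes\FS_{S^2X})_0 \xrightarrow{D} w_{3*}(\Omega^1_X\boxtimes\mc{I}_{\Delta_2})_0 \xrightarrow{C} w_{4*}S^3\Omega^1_X \to 0 \;.
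\end{gather*}

\noindent
The maps and the two subsheaves marked with a $0$ are those of \cite{Scala}; they are defined in section \ref{section: resolutions}.

Scala obtains these sequences from a spectral sequence for the derived tensor product of the ideals of the pairwise diagonals. This requires a formula for multitors, a classification of the subgraphs of the complete graph on four vertices, tables of invariants of Schur functors (partly found by computer), and the calculation of the second and third differentials. For $n=4$ the argument is written out in dimension at most $2$ and sketched in higher dimension. We know of no other proof in the literature.

Here we compute directly with polynomials, in all dimensions at once. The question is formally local, so we may take $X=\CC^s$. For $n=3$ we write down the inverse of the map $\coker r \to w_{3*}\Omega^1_X$. For $n=4$ we describe four points by their barycentre and by three vectors, on which $\perm_4$ acts by permutations and even sign changes. In these coordinates \emph{the maps $r$ and $D$ for four points become the maps $r$ and $D$ for three points}, restricted to polynomials satisfying parity conditions. In multidegree $\mu$, the cokernel of $r$ is then generated by symbols $[\gamma]$, indexed by certain exponents $\gamma\le\mu$, with the relations
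\begin{equation}\label{eq: intro}\tag{$\ast$}
[\alpha]+[\beta]+[\gamma]=0 \qquad \text{for } \alpha+\beta+\gamma=\mu \;,
\end{equation}
and $D$ sends $[\gamma]$ to the vector $3\gamma-\mu$, up to a constant. Exactness says that every solution of (\ref{eq: intro}) is a linear function of $3\gamma-\mu$, which is lemma \ref{lmm: cauchy}. The term $S^3\Omega^1_X$ appears because in degree $3$ these vectors span only a hyperplane.

Some of the ingredients have been used before. The coordinates are those of the classical solution of the quartic by its resolvent cubic; the same passage from $\perm_4$ to $\perm_3$ is applied to a ring of invariants by Domokos \cite[Theorem 2]{Domokos}. On the affine line, $Df=0$ is a quasi-invariance condition of the kind studied by Sergeev and Veselov \cite{SV} and by Brookner, Corwin, Etingof and Sam \cite[Section 5]{BCES}. In even degrees, the exactness in proposition \ref{pps: complex} is equivalent to a result of Greb and Rollenske \cite{GR} on Veronese cones (see remark \ref{rmk: veronese}). Our proofs use no result from these papers or from \cite{Scala}.

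In the last section we deduce formulas for Euler--Poincar\'e characteristics. The theorems of \cite{Scala} on the Bridgeland--King--Reid transform and on regularity are independent of the resolutions, and we do not discuss them.

\begin{conventions}
i). All varieties are complex. It is understood that the quotient $S^nX=X^n/\perm_n$ exists as a variety, as it does when $X$ is quasi-projective. We put $s=\dim X$.

\noindent
ii). For a vector space $M$, we regard $S^nM$ as the space of symmetric tensors in $M^{\tens n}$. It is spanned by the elements $u_1.\cdots.u_n=\sum_{\sigma\in\perm_n}u_{\sigma(1)}\tens\cdots\tens u_{\sigma(n)}$.
\end{conventions}

\section{A complex of polynomials}

\subsection{A functional equation for exponents}

\begin{notat}
We order $\NN^s$ componentwise and write $e_1,\dots,e_s$ for the unit vectors. The \emph{length} of $v\in\CC^s$ is $|v|=\sum_i v_i$. Fix $\mu\in\NN^s$, put $N=|\mu|$, and let $\epsilon\in\{0,1\}$ be the parity of $N$. Let $W_\mu\subseteq\CC^s$ be the span of the $e_i$ with $\mu_i>0$.

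A \emph{splitting} of $\mu$ is a decomposition $\mu=\alpha+\beta+\gamma$ in $\NN^s$ in which the three lengths have the same parity, necessarily $\epsilon$. A \emph{part} of $\mu$ is a vector occurring in a splitting. Thus the parts are the $\gamma\in\NN^s$ with $\gamma\le\mu$ and $|\gamma|\in\{\epsilon,\epsilon+2,\dots,N-2\epsilon\}$.
\end{notat}

\begin{lemma}\label{lmm: cauchy}
Let $\varphi$ be a function from the set of parts of $\mu$ to a vector space $Q$, such that $\varphi(\alpha)+\varphi(\beta)+\varphi(\gamma)=0$ for every splitting $\mu=\alpha+\beta+\gamma$. Then there is a linear map $\ell\colon W_\mu\to Q$ such that $\varphi(\gamma)=\ell(3\gamma-\mu)$ for all parts $\gamma$.
\end{lemma}

\begin{proof}
If $N=0$ then $\varphi=0$, and if $N=1$ there are no parts. If $N=2$ the parts are $0$ and $\mu$, we have $\varphi(\mu)=-2\varphi(0)$, and any $\ell$ with $\ell(\mu)=-\varphi(0)$ will do. Let $N\ge3$. Two parts $\alpha,\beta$ with $\alpha+\beta\le\mu$ form a splitting together with $\mu-\alpha-\beta$. Hence, for such parts,
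\begin{equation}\label{eq: exchange}
\varphi(\alpha)+\varphi(\beta) \ \text{ depends only on } \ \alpha+\beta \;.
\end{equation}

{\it Step 1. Parts of equal length.} Take $i\ne j$ with $\mu_i,\mu_j>0$ and put $\nu=\mu-e_i-e_j$. Consider the vectors $\kappa\in\NN^s$ with $\kappa\le\nu$ and $|\kappa|\equiv N-1 \bmod 2$; they exist because $N\ge3$. For each of them, $\kappa+e_i$ and $\kappa+e_j$ are parts. Put
$$\delta(\kappa)=\varphi(\kappa+e_i)-\varphi(\kappa+e_j)\;.$$
Applying (\ref{eq: exchange}) to $(\kappa+e_i)+(\kappa'+e_j)=(\kappa+e_j)+(\kappa'+e_i)$, we get $\delta(\kappa)=\delta(\kappa')$ whenever $\kappa+\kappa'\le\nu$. It follows that $\delta$ is constant. Indeed, if $N$ is odd we can take $\kappa'=0$. If $N$ is even then $\kappa\neq\nu$, so we can take for $\kappa'$ some unit vector; and any two distinct unit vectors $\le\nu$ have sum $\le\nu$.

Call this constant $\delta_{ij}$. Clearly $\delta_{ji}=-\delta_{ij}$. For distinct $i,j,k$ we have $\delta_{ij}+\delta_{jk}=\delta_{ik}$, since all three can be computed with $\kappa=\mu-e_i-e_j-e_k$. So there is a linear map $\ell_0\colon W_\mu\to Q$ with $\delta_{ij}=\ell_0(e_i-e_j)$. Any two parts of equal length are joined by moves $\kappa+e_i\mapsto\kappa+e_j$ as above, and these moves preserve $\varphi-\ell_0$. Hence, for some function $g$,
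$$\varphi(\gamma)=\ell_0(\gamma)+g(|\gamma|)\;.$$

{\it Step 2. Dependence on the length.} Suppose that $p$ and $p+2$ are lengths of parts. Then there is a vector $\le\mu$ of length $p+2+\epsilon$. It is a sum of two parts of lengths $p+2$ and $\epsilon$, and also a sum of two parts of lengths $p$ and $\epsilon+2$. By (\ref{eq: exchange}),
$$g(p+2)-g(p)=g(\epsilon+2)-g(\epsilon)\;.$$
So $g$ is affine, and we can write $\varphi(\gamma)=3\ell(\gamma)+q$ with $\ell$ linear and $q\in Q$. Summing over a splitting gives $q=-\ell(\mu)$.
\end{proof}

\subsection{Even and odd polynomials}

\begin{notat}\label{notat: complex}
Let $P=\CC[t_1,\dots,t_s]$, with homogeneous components $P_N$. Let $P^+$ and $P^-$ be the spaces of even and of odd polynomials, and let $P^+_{>0}$ consist of the even polynomials without constant term. We grade $\Omega=\bigoplus_i P\,dt_i$ by $\deg t_i=\deg dt_i=1$. Let $\iota\colon\Omega\to P$ be the $P$-linear map with $\iota(dt_i)=t_i$, and put $Z=\Omega_3\cap\ker\iota$. Finally, put
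$$G=S^3P^+\oplus S^3P^-\subseteq P^{\tens3}\;,\qquad E=(P^+\tens P^+)\oplus(P^+_{>0}\tens P^-)\subseteq P^{\tens2}\;.$$
The maps $u\tens v\tens w\mapsto uv\tens w$ and $u\tens v\mapsto 2u\,dv-v\,du$ restrict to maps $\rho\colon G\to E$ and $\partial\colon E\to\Omega$.
\end{notat}

\begin{pps}\label{pps: complex}
The sequence $G\xrightarrow{\rho}E\xrightarrow{\partial}\Omega$ is exact, and $\partial(E)=dP_2\oplus Z\oplus\Omega_{\ge4}$.
\end{pps}

\begin{proof}
Everything is $\NN^s$-graded if $t_i$ and $dt_i$ have multidegree $e_i$, so we fix a multidegree $\mu$, of length $N$. The space $G_\mu$ is spanned by the $t^\alpha.t^\beta.t^\gamma$ coming from splittings of $\mu$. The space $E_\mu$ has as a basis the monomials $[\gamma]=t^{\mu-\gamma}\tens t^\gamma$, where $\gamma$ is a part of $\mu$. We identify $W_\mu$ with $\Omega_\mu$ by $v\mapsto t^\mu\sum_i v_i\,dt_i/t_i$. Then
$$\rho(t^\alpha.t^\beta.t^\gamma)=2\big([\alpha]+[\beta]+[\gamma]\big)\;,\qquad \partial[\gamma]=2\gamma-(\mu-\gamma)=3\gamma-\mu\;,\qquad \iota(v)=|v|\,t^\mu\;.$$
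Hence $\partial\rho=0$. Apply lemma \ref{lmm: cauchy} with $Q=E_\mu/\rho(G_\mu)$ and with $\varphi(\gamma)$ the class of $[\gamma]$. It says that the projection $E_\mu\to Q$ factors as $\ell\circ\partial$. So $\ker\partial\subseteq\im\rho$, and the sequence is exact.

The image $\partial(E_\mu)$ is spanned by the vectors $3\gamma-\mu$. It is zero for $N\le1$, and for $N=2$ it is the line spanned by $\mu=d(t^\mu)$. For $N\ge3$ it contains the differences $3(e_i-e_j)=\partial[\kappa+e_i]-\partial[\kappa+e_j]$, with $i,j,\kappa$ as in step 1 above, and hence the hyperplane $|v|=0$ of $W_\mu$. If $N=3$, every part has length $1$, so the image is this hyperplane, which is $Z_\mu$. If $N\ge4$, a part $\gamma$ of length $\epsilon$ has $|3\gamma-\mu|=3\epsilon-N\ne0$, so the image is all of $W_\mu$.
\end{proof}

\section{The resolutions for low \texorpdfstring{$n$}{n}}\label{section: resolutions}

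From now on $X$ is a smooth variety and $n$ is $3$ or $4$. We first define the sheaves and the maps.

\begin{notat}\label{notat: rD}
We write the formulas for $n=4$; for $n=3$ the variable $z$ is to be deleted. Sections of $\FS_{S^nX}$ are symmetric functions $F$ on $X^n$. Sections of $w_{2*}\FS_{X\times S^{n-2}X}$ are functions $f(x,y,z)$ symmetric in $y$ and $z$. Put
$$(rF)(x,y,z)=F(x,x,y,z)\;,\qquad (Df)(x,z)=(2\,d_yf-d_xf)\big|_{y=x}\;,$$
where $d_x,d_y$ are the partial differentials. Along $y=x$ both take values in the cotangent space at $x$, so $Df$ is a section of $w_{3*}(\Omega^1_X\boxtimes\FS_{X^{n-3}})$. On decomposable functions, for $n=3$ and $n=4$ respectively,
$$D(u\tens v)=2u\,dv-v\,du\;,\qquad D(u\tens v.w)=(2u\,dv-v\,du)\tens w+(2u\,dw-w\,du)\tens v\;.$$
\end{notat}

Since $\perm_n$ permutes the pairwise diagonals transitively, $\ker r=(\mc{I}_{\Delta_n})^{\perm_n}$. The first three partial differentials of a symmetric function agree at $(x,x,x,z)$, so $Dr=0$. The Leibniz rule then shows that $D$ is $\FS_{S^nX}$-linear.

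\begin{notat}\label{notat: EF}
Let $n=4$. The sheaf $\mc{E}=w_{2*}(\FS_X\boxtimes\FS_{S^2X})_0$ is the kernel of the morphism
\begin{equation}\label{eq: glue}
f\longmapsto f(x,y,y)-f(y,x,x)
\end{equation}
from $w_{2*}\FS_{X\times S^2X}$ to the direct image of $\FS_{X\times X}$ under $(x,y)\mapsto 2x+2y$.

Next, $\Omega^1_X\boxtimes\mc{I}^k_{\Delta_2}$ stands for the subsheaf $\mc{I}_{\Delta_2}^k\cdot(\Omega^1_X\boxtimes\FS_X)$ of $\Omega^1_X\boxtimes\FS_X$, and $d^k_\Delta$ for the projection $\mc{I}^k_{\Delta_2}\to\mc{I}^k_{\Delta_2}/\mc{I}^{k+1}_{\Delta_2}\simeq S^k\Omega^1_X$. With $\sym$ denoting symmetrization, we have two surjective morphisms
\begin{align*}
A&\colon w_{3*}(\Omega^1_X\boxtimes\mc{I}_{\Delta_2})\to w_{4*}\Lambda^2\Omega^1_X\;, & A(\omega\tens f)&=\omega\wedge d^1_\Delta f\;,\\
C'&\colon w_{3*}(\Omega^1_X\boxtimes\mc{I}^2_{\Delta_2})\to w_{4*}S^3\Omega^1_X\;, & C'(\omega\tens f)&=\sym(\omega\tens d^2_\Delta f)\;.
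\end{align*}
The sheaf $\mc{F}=w_{3*}(\Omega^1_X\boxtimes\mc{I}_{\Delta_2})_0$ is the kernel of $A$. It contains $\mc{F}'=w_{3*}(\Omega^1_X\boxtimes\mc{I}^2_{\Delta_2})$.
\end{notat}

\begin{remark}\label{rmk: local}
We shall prove equalities between subsheaves formed from the above morphisms by taking kernels, images, sums and intersections. \emph{It is enough to prove them for $X=\CC^s$.} Indeed, they can be checked after completion at each cycle $\xi=\sum_j n_jp_j$, and completion commutes with these operations. The completion at $\xi$ of a finite direct image is the direct sum of the completions at the points above $\xi$. So the completed sheaves consist of formal functions and tensors whose arguments run over the disjoint union of the formal neighbourhoods of the $p_j$. The completed maps are given by the same formulas, because restriction and differentiation are continuous. Now choose distinct points $p_j'\in\CC^s$. Since $X$ is smooth, there are isomorphisms $\widehat{\FS}_{X,p_j}\simeq\widehat{\FS}_{\CC^s,p_j'}$. They identify all these data with the corresponding data for $\CC^s$ at the cycle $\sum_jn_jp_j'$.
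\end{remark}

\subsection{Three points}

\begin{theorem}\label{thm: three}
For every smooth variety $X$, the following sequence on $S^3X$ is exact:
$$0 \to (\mc{I}_{\Delta_3})^{\perm_3} \to \FS_{S^3X} \xrightarrow{r} w_{2*}\FS_{X\times X} \xrightarrow{D} w_{3*}\Omega^1_X \to 0\;.$$
\end{theorem}

\begin{proof}
By remark \ref{rmk: local} we may assume that $X=\Spec R$ is affine. We must show that $D$ induces an isomorphism from the cokernel of $r\colon S^3R\to R\tens R$ to $\Omega^1_R$. The image of $r$ is spanned by the elements $\langle u,v,w\rangle=uv\tens w+vw\tens u+wu\tens v$. Put $h(u,v)=u\tens v-uv\tens1$. Then
\begin{align*}
h(u,vw)-h(uv,w)-h(uw,v)&=\langle u,vw,1\rangle-\langle u,v,w\rangle\;,\\
2h(u,v)-h(v,u)&=3\,u\tens v-\langle u,v,1\rangle\;,\\
Dh(u,v)&=3u\,dv\;.
\end{align*}
As a vector space, $\Omega^1_R$ is generated by the bilinear symbols $u\,dv$, with the relations $u\,d(vw)=uv\,dw+uw\,dv$. By the first identity, $u\,dv\mapsto h(u,v)/3$ therefore defines a linear map $\Omega^1_R\to\coker r$. By the other two, it is inverse to the map induced by $D$.
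\end{proof}

\begin{remark}\label{rmk: veronese}
This computation is valid for any commutative $\CC$-algebra $R$. Taking $R=P^+$, we see that the exactness in proposition \ref{pps: complex} amounts, in even degrees, to the injectivity of $\Omega^1_{P^+}\to\Omega^1_P$. In other words, the K\"ahler differentials of the cone over the second Veronese embedding are torsion-free. Greb and Rollenske deduced this from results of Wahl \cite[Proposition 8]{GR}.
\end{remark}

\subsection{Four points}

\begin{theorem}\label{thm: four}
For every smooth variety $X$ we have $\im r\subseteq\mc{E}$ and $D(\mc{E})\subseteq\mc{F}$. The morphism $C'$ has a unique extension $C$ to $\mc{F}$ vanishing on $D(\mc{E})$, and the following sequence on $S^4X$ is exact:
$$0 \to (\mc{I}_{\Delta_4})^{\perm_4} \to \FS_{S^4X} \xrightarrow{r} \mc{E} \xrightarrow{D} \mc{F} \xrightarrow{C} w_{4*}S^3\Omega^1_X \to 0\;.$$
\end{theorem}

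\begin{proof}
It suffices to prove that
\begin{equation}\label{eq: goal}
\im r=\mc{E}\cap\ker D\;,\qquad D(\mc{E})+\mc{F}'=\mc{F}\;,\qquad D(\mc{E})\cap\mc{F}'=\ker C'\;.
\end{equation}
Indeed, the last two equalities give $\mc{F}/D(\mc{E})\simeq\mc{F}'/\ker C'\simeq w_{4*}S^3\Omega^1_X$, which proves all the assertions about $C$. By remark \ref{rmk: local} we may take $X=\CC^s$ and work with global sections.

{\it Step 1. Symmetric functions.} Introduce coordinates $m,a,b,c\in\CC^s$ on $X^4$ by
$$x_1=m+a-b-c\;,\quad x_2=m-a+b-c\;,\quad x_3=m-a-b+c\;,\quad x_4=m+a+b+c\;.$$
The group $\perm_4$ fixes $m$. The permutations of $x_1,x_2,x_3$ permute $a,b,c$, and the double transpositions change the signs of two of $a,b,c$. A monomial is invariant under these sign changes exactly when its degrees in $a$, $b$ and $c$ have the same parity. Hence, with notation \ref{notat: complex},
$$\FS_{S^4X}=\CC[m]\tens G\;.$$

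{\it Step 2. The sheaf $\mc{E}$ and the map $r$.} The diagonal $x_1=x_2$ is given by $a=b$. On it we have
$$x=m-c\;,\qquad y=m-2a+c\;,\qquad z=m+2a+c\;.$$
Exchanging $y$ and $z$ changes the sign of $a$. The locus $y=z$ is $a=0$, and there exchanging $x$ and $y$ changes the sign of $c$. So $\mc{E}$ consists of the polynomials in $m,a,c$ which are even in $a$ and whose restriction to $a=0$ is even in $c$. Thus
$$\mc{E}=\CC[m]\tens E\;,\qquad r=1\tens\rho\;.$$

{\it Step 3. The map $D$.} The locus $y=x$ is $a=c$. Call this common value $t$, so that $x=m-t$ and $z=m+3t$. A section of $\Omega^1_X\boxtimes\FS_X$ has components $g_i(m,t)$ in the standard frame of $\Omega^1_X$, and we identify it with $\sum_i g_i\,dt_i\in\CC[m]\tens\Omega$. In the standard frames, the chain rule applied to the formulas of step 2 gives $d_c=-d_x+d_y+d_z$ and $d_a=-2d_y+2d_z$. Therefore $2d_c-d_a=2(2d_y-d_x)$, that is,
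$$D|_{\mc{E}}=\tfrac12\,(1\tens\partial)\;.$$

{\it Step 4. Conclusion.} Since $z-x=4t$, the ideal $\mc{I}_{\Delta_2}$ is generated by the $t_i$. Hence $\Omega^1_X\boxtimes\mc{I}^k_{\Delta_2}=\CC[m]\tens\Omega_{\ge k+1}$. Up to nonzero constants, $A$ takes the component $\sum g_{ij}(m)\,t_j\,dt_i$ of degree $2$ and antisymmetrizes the matrix $(g_{ij})$, while $C'$ takes the component of degree $3$ and applies $\iota$ to it. So
$$\mc{F}=\CC[m]\tens(dP_2\oplus\Omega_{\ge3})\;,\qquad \mc{F}'=\CC[m]\tens\Omega_{\ge3}\;,\qquad \ker C'=\CC[m]\tens(Z\oplus\Omega_{\ge4})\;.$$
Proposition \ref{pps: complex} gives the first equality in (\ref{eq: goal}). It also gives
$$D(\mc{E})=\CC[m]\tens(dP_2\oplus Z\oplus\Omega_{\ge4})\;,$$
from which the other two follow.
\end{proof}

\begin{remark}
The sheaves $\mc{E}$ and $\mc{F}$ are those of \cite[Notations 3.12 and 3.18]{Scala}, made explicit in \cite[Proposition 3.11 and Corollary A.15]{Scala}. The last map of Scala's complex vanishes on $D(\mc{E})$, and it is given on $\mc{F}'$ by the formula for $C'$, up to a constant \cite[Proposition A.19]{Scala}. By the uniqueness in theorem \ref{thm: four}, it is our $C$ up to the same constant.
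\end{remark}

\section{An application}

A line bundle $L$ on $X$ gives a line bundle $\mc{D}_L$ on $S^nX$, the descent of $L^{\boxtimes n}$. For a surface, the formulas below are those of \cite[Corollary 4.2]{Scala}, where they are expressed on the Hilbert scheme.

\begin{crl}
If $X$ is smooth and projective, of any dimension, then
\begin{align*}
\chi\big((\mc{I}_{\Delta_3})^{\perm_3}\tens\mc{D}_L\big)={}&\binom{\chi(L)+2}{3}-\chi(L^2)\chi(L)+\chi(\Omega^1_X\tens L^3)\;,\\
\chi\big((\mc{I}_{\Delta_4})^{\perm_4}\tens\mc{D}_L\big)={}&\binom{\chi(L)+3}{4}-\chi(L^2)\binom{\chi(L)+1}{2}+\binom{\chi(L^2)}{2}+\chi(\Omega^1_X\tens L^3)\chi(L)\\
&-\chi(\Omega^1_X\tens L^4)-\chi(\Lambda^2\Omega^1_X\tens L^4)-\chi(S^3\Omega^1_X\tens L^4)\;.
\end{align*}
\end{crl}

\begin{proof}
The image of (\ref{eq: glue}) is the sheaf of antisymmetric functions on $X\times X$. Indeed, over $S^4U$ with $U$ affine, an antisymmetric function $g$ is the image of $(g(x,y)+g(x,z))/4$. The quotient of $w_{3*}(\Omega^1_X\boxtimes\FS_X)$ by $\mc{F}$ is an extension of $w_{4*}\Omega^1_X$ by $w_{4*}\Lambda^2\Omega^1_X$. Now tensor the two resolutions with $\mc{D}_L$ and use the projection formula, noting that $w_k^*\mc{D}_L\simeq L^k\boxtimes\mc{D}_L$. For a line bundle $M$ on $X$, the K\"unneth formula shows that the invariants and the anti-invariants of $M^{\boxtimes k}$ have Euler characteristics $\binom{\chi(M)+k-1}{k}$ and $\binom{\chi(M)}{k}$. The formulas follow by additivity.
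\end{proof}

\footnotesize
\begin{thebibliography}{BCES14}

\bibitem[BCES14]{BCES}
Aaron Brookner, David Corwin, Pavel Etingof, and Steven V Sam.
\newblock On Cohen--Macaulayness of $S_n$-invariant subspace arrangements.
\newblock arXiv:1410.5096, 2014.

\bibitem[Dom16]{Domokos}
M.~Domokos.
\newblock Applications of multisymmetric syzygies in invariant theory.
\newblock arXiv:1612.00302, 2016.

\bibitem[GR10]{GR}
Daniel Greb and S\"onke Rollenske.
\newblock Torsion and cotorsion in the sheaf of K\"ahler differentials on some mild singularities.
\newblock arXiv:1012.5940, 2010.

\bibitem[Sca15]{Scala}
Luca Scala.
\newblock Notes on diagonals of the product and symmetric variety of a surface.
\newblock arXiv:1510.04889, 2015.

\bibitem[SV03]{SV}
A.~N. Sergeev and A.~P. Veselov.
\newblock Generalised discriminants, deformed quantum Calogero--Moser system and Jack polynomials.
\newblock arXiv:math-ph/0307036, 2003.

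\end{thebibliography}
\end{document}
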